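\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\la}{\lesssim}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\tilde O}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Chromatic number as a function of triangle count:\\ leading coefficients and on-line list coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Harris bounded the chromatic number of a graph in terms of its numbers of vertices, edges and triangles, and the largest number of triangles at one vertex. Together with a theorem of Martinsson and Steiner, his work determines the extremal order of magnitude. It leaves the leading coefficients of the bounds involving local triangle counts unspecified, and it does not cover list coloring.

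We prove these bounds with explicit coefficients for all the triangle terms, and we prove them for on-line list coloring. They follow from two inequalities in which each vertex is charged according to its own triangle count. A construction from Hermitian matrices shows that our coefficients are within a factor $2^{2/3}$ or $2^{3/4}$ of optimal, even for fractional coloring. Reducing the upper bounds to match this construction would improve Shearer's bound on the Ramsey number $R(3,k)$.
\end{abstract}

\section{Introduction}
This paper concerns the number of colors needed for a graph $G=(V,E)$ with $n$ vertices, $m$ edges and few triangles. Let
$$
\chi_0=\min\Bigl(\sqrt{\frac{n}{\log n}},\ \frac{m^{1/3}}{\log^{2/3}m}\Bigr),
$$
where throughout $\log x=\max(1,\ln x)$. Triangle-free graphs satisfy $\chi(G)=O(\chi_0)$ \cite{pt}. We write $t(v)$ for the number of triangles containing $v$, and say that $G$ has \emph{local triangle bound} $y$ if $t(v)\le y$ for all $v$. With $f\la g$ meaning $f=O(g)$, the six bounds of Harris can be grouped as follows.

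\begin{theorem}[\cite{harris}]\label{harris-thm}
If $G$ has $t$ triangles and local triangle bound $y$, then
\begin{align*}
\chi(G)&\la\sqrt{\frac n{\log n}}+\frac{(ny)^{1/3}}{\log^{2/3}(n^2/y)},&
\chi(G)&\la\frac{m^{1/3}}{\log^{2/3}m}+\frac{(my)^{1/4}}{\log^{3/4}(m/y)},\\
\chi(G)&\la\chi_0+\frac{t^{1/3}\log\log(t^2/y^3)}{\log^{2/3}(t^2/y^3)},&
\chi(G)&\le O(\chi_0)+(6^{1/3}+o(1))t^{1/3}.
\end{align*}
\end{theorem}

Martinsson and Steiner \cite{ms} later proved Harris's conjecture that $d$-degenerate triangle-free graphs have fractional chromatic number $O(d/\log d)$. By \cite[Section 6]{harris}, this removes the $\log\log$ factor and settles the order of magnitude. Chen obtained an exact form of the last bound in terms of $m$:

\begin{theorem}[\cite{chen}]\label{chen-thm}
There is $c>0$ such that every graph with $\chi(G)\ge k\ge3$ and $m\le ck^3\log^2k$ has at least $\binom k3$ triangles.
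\end{theorem}

These results do not identify the coefficients in the first three bounds. Less is known for list coloring. Davies and Illingworth \cite{di} proved the bound $O(\chi_0)$ for triangle-free graphs, and Chen \cite{chen} proved list analogues of Harris's bounds when every list is a constant fraction of a common palette. We work with a stronger notion, due to Schauz \cite{schauz} and Zhu \cite{zhu}.

\begin{definition}
In each round of the \emph{on-line list coloring game}, Lister offers a nonempty set of uncolored vertices and Painter colors an independent subset of it. The \emph{paint number} $\chi_P(G)$ is the least $k$ such that Painter can color every vertex by the $k$th time it is offered.
\end{definition}

The fractional, ordinary and list chromatic numbers satisfy $\chi_f\le\chi\le\chi_\ell\le\chi_P$. Our main result is the following.

\begin{theorem}\label{main}
For every $\eps>0$ there are $c,C>0$ with the following property. Suppose $G$ has at most $n$ vertices, $m$ edges and $t$ triangles, and has local triangle bound $y$, where $n,m,t,y\ge1$. Then
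$$
\chi_P(G)\le\max\bigl(C\chi_0,\ (1+\eps)\min(b_1,b_2,b_3)\bigr),
$$
where
$$
b_1=\frac{(2ny)^{1/3}}{\log^{2/3}\bigl(c(n^2/y)^{1/3}\bigr)},\qquad
b_2=\frac{(4my)^{1/4}}{\log^{3/4}\bigl(c(m/y)^{1/2}\bigr)},\qquad
b_3=\frac{(6t)^{1/3}}{\log^{2/3}\bigl(ct^{2/3}/y\bigr)}.
$$
\end{theorem}

Since $b_3\le(6t)^{1/3}$, this gives every bound of Theorem~\ref{harris-thm} for $\chi_P$, without the $\log\log$ factor. We deduce it from a stronger statement which needs no uniform bound $y$.

\begin{theorem}\label{local}
For every $\eps>0$ there is $c>0$ with the following property. Suppose $\chi_P(G)=k\ge2$, and either $n\le ck^2\log k$ or $m\le ck^3\log^2k$. Let $L_v=\log\bigl(ck^2/\max(1,t(v))\bigr)$. Then
$$
\sum_v\frac{2t(v)}{L_v^2}\ge(1-\eps)k^3
\qquad\text{and}\qquad
\sum_v\frac{2t(v)\deg(v)}{L_v^3}\ge(1-\eps)k^4.
$$
\end{theorem}

Both inequalities are asymptotically tight for cliques, although we do not recover the exact count of Theorem~\ref{chen-thm}. For the range where the logarithms are large, we give the following construction in Section~\ref{lb-sec}.

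\begin{theorem}\label{lower}
For every $\eps>0$ there is $C$ such that, whenever $a\ge C$ and $n\ge Ca^2/\log a$, some $n$-vertex graph has independence number at most $(1+\eps)a$, maximum degree at most $d=(2+\eps)(n/a)\log a$, and local triangle bound $d^2/(2a)$.
\end{theorem}

For these graphs take $y=d^2/(2a)$, $m=nd/2$ and $t=ny/3$. As $a\to\infty$, the logarithms in $b_1,b_2,b_3$ are all $(1+o(1))\log a$. So, up to factors $1+O(\eps)$, we have $\chi_f\ge n/a$, $b_1=b_3=2^{2/3}n/a$ and $b_2=2^{3/4}n/a$. The coefficients of Theorem~\ref{main} are therefore within factors $1.59$, $1.69$ and $1.59$ of optimal. We do not close this gap; Section~\ref{conj-sec} explains its relation to $R(3,k)$.

\subsection{Notation and preliminaries}
We write $N(v)$ for the neighborhood of $v$ and $E(A)$ for the set of edges inside $A\subseteq V$. Note that $\log(\rho x)\le\rho\log x$ for $\rho\ge1$.

Let $P(G)$ be the set of vectors $(\Pr(v\in I))_{v\in V}$, over all random independent sets $I$. It is convex, and closed under decreasing coordinates towards zero. Call a vector $z\ge0$ \emph{feasible} if $\sum_{v\in I}z_v^2\le1$ for every independent set $I$. By linear programming duality, a vector $x\ge0$ lies in $P(G)$ if and only if $\sum_vx_vz_v^2\le1$ for all feasible $z$.

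We use the standard weighted forms of the Caro--Wei bound and Tur\'an's theorem.

\begin{lemma}\label{turan}
For positive weights $x_v$, there is a random independent set containing each $v$ with probability $x_v/(x_v+\sum_{u\in N(v)}x_u)$. Moreover, if $z$ is feasible, $x\ge0$ and $A\subseteq V$, then
$$
\Bigl(\sum_{u\in A}x_uz_u\Bigr)^2\le\sum_{u\in A}x_u^2+2\sum_{uw\in E(A)}x_ux_w.
$$
\end{lemma}
\begin{proof}
Give each $v$ an independent exponential clock of rate $x_v$, and select $v$ if it rings before all its neighbors. For the inequality we may assume $x>0$ on $A$. The first part, applied to $G[A]$, gives $\sum_{u\in A}z_u^2x_u/(x_u+\sum_{w\in N(u)\cap A}x_w)\le1$. Now use Cauchy--Schwarz.
\end{proof}

We also need the martingale form of the Chernoff bound. Suppose $Z$ is a sum of variables in $[0,D]$ revealed one at a time, and $\bar Z$ is the sum of their conditional expectations given the past. Then
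\begin{equation}\label{tail}
\Pr(Z\ge z\text{ and }\bar Z\le\mu)\le(e\mu/z)^{z/D}\qquad\text{for }z\ge\mu>0.
\end{equation}

\section{A result on independent sets}
We begin with a weighted Shearer-type bound which tolerates triangles. The proof uses the reweighting rule of Martinsson and Steiner \cite{ms} in continuous time, after a random sampling step as in \cite{aks}. Davies \cite{davies} extended the method of \cite{ms} to neighborhoods of bounded maximum average degree, and Hurley and Pirot \cite{hp} obtained the coefficient that we need in the unweighted maximum-degree setting. Our additional ingredient is a correlation bound for the edges that lie in triangles.

\begin{lemma}\label{process}
Suppose $0\le x_v\le\xi$ and $z_v>0$ for all $v$, and let $h_v=\sum_{u\in N(v)}x_uz_u$. For any $\ell>0$ and $0<\theta\le1/\xi$, there is a random independent set $I$ with
$$
\Pr(v\in I)\ge x_v\Bigl(\frac{\ell z_v}{(h_v+z_v)(1+\ell e^\ell/\theta)}-2t(v)\xi^2\theta\ell^2\Bigr)\qquad\text{for all }v.
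$$
\end{lemma}
\begin{proof}
Let $g_v=\sum_{u\in N(v)}z_u$. We will show that every graph has a random independent set with
\begin{equation}\label{unsampled}
\Pr(v\in I)\ge\frac{\ell z_v}{(g_v+\theta z_v)(1+\ell e^\ell/\theta)}-2t(v)(\ell/\theta)^2.
\end{equation}
To deduce the lemma, keep each vertex $u$ independently with probability $\theta x_u$ and apply (\ref{unsampled}) to the resulting graph. Given that $v$ is kept, the new $g_v$ has mean $\theta h_v$ and the new $t(v)$ has mean at most $\theta^2\xi^2t(v)$. So the lemma follows from Jensen's inequality.

Let $G_0$ consist of the edges lying in no triangle, and let $N_0(v)$ be the neighborhood of $v$ in $G_0$. We run the following process in time $s\ge0$. Initially each vertex is alive and has $Y_v=0$. Put $\lambda_v=z_ve^{Y_v}$ while $v$ is alive and $\lambda_v=0$ afterwards. The variable $Y_v$ grows at rate $r_v=\sum_{u\in N_0(v)}\lambda_u$. The vertex $v$ \emph{fires} at rate $\lambda_v$, which kills all of $N_0(v)$ but not $v$ itself. It also dies, or \emph{expires}, when $\ell-Y_v-\theta z_vs$ reaches zero.

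Thus $\lambda_v\le z_ve^\ell$, and $v$ is dead by time $s_v=\ell/(\theta z_v)$. Let $F_v(s)$ count the firings of $v$ up to time $s$, and let $F_v$ be their total. The rates and the time horizon are bounded, so we may compute expectations from drifts.

We first bound $\bE F_v$ from below. Let $D=r_v+\theta z_v$ and $\Psi=\lambda_v(\ell-Y_v-\theta z_vs)/D$. Between jumps,
$$
\Psi'=r_v\Psi-\lambda_v-\frac\Psi D\sum_{u\in N_0(v)}\lambda_ur_u.
$$
Firings in $N_0(v)$ contribute drift $-r_v\Psi$. A firing of $w\notin N_0(v)$ lowers $D$ by $\delta_w=\sum_{u\in N_0(v)\cap N_0(w)}\lambda_u$, and so raises $\Psi$ by at least $\Psi\delta_w/D$. Since $G_0$ is triangle-free, $\sum_{w\notin N_0(v)}\lambda_w\delta_w=\sum_{u\in N_0(v)}\lambda_ur_u$. Expiries never decrease $\Psi$. Hence $F_v(s)+\Psi$ is a submartingale, and $\bE F_v\ge\ell z_v/(g_v+\theta z_v)$. After the first firing of $v$, the expected number of further firings is at most $z_ve^\ell s_v=\ell e^\ell/\theta$. So $\Pr(F_v\ge1)$ is at least the first term of (\ref{unsampled}).

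Next consider $M_v=F_v(s)+\lambda_v(s_v-s)\ge0$. Apart from expiry, which can only decrease it, $M_v$ has zero drift and jumps only at firings in $N_0(v)\cup\{v\}$. If $uv$ is an edge outside $G_0$, then $N_0(u)\cup\{u\}$ and $N_0(v)\cup\{v\}$ are disjoint, because no edge of $G_0$ lies in a triangle. So $M_uM_v$ is a supermartingale, and $\bE[F_uF_v]\le(\ell/\theta)^2$.

Let $I$ consist of the vertices which fire and have no neighbor in $G$ that fires. The ends of an edge of $G_0$ never both fire, and $v$ lies on at most $2t(v)$ other edges. This gives (\ref{unsampled}).
\end{proof}

\section{Bounds for fractional coloring}
We treat the two inequalities of Theorem~\ref{local} together, indexing them by a fixed $j\in\{0,1\}$. Given $c\le1$ and a real number $k$, define $L_v$ by the formula in that theorem. We call $G$ \emph{$k$-admissible} if:
\begin{enumerate}
\item[(A1)] $n\le ck^2\log k$ or $m\le ck^3\log^2k$;
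\item[(A2)] $n\le k^2\log^2k$;
\item[(A3)] $\sum_vt(v)/L_v^3\le k^3$;
\item[(A4)] $\sum_v2t(v)\deg(v)^j/L_v^{2+j}\le k^{3+j}$.
\end{enumerate}
Given sets $N^*(v)\subseteq N(v)$, define
$$
D_v(x)=\sum_{u\in N(v)}x_u,\qquad T_v(x)=2\sum_{uw\in E(N^*(v))}x_ux_w,\qquad
\Phi(x)=\sum_v\frac{x_vD_v(x)^jT_v(x)}{L_v^{2+j}}.
$$
As in \cite{harris}, we play a bound for locally sparse graphs against Tur\'an's theorem inside neighborhoods. Using the same dual weights in both avoids any loss in the coefficient.

\begin{proposition}\label{frac}
Given $\eps,\eta\in(0,1)$ and $K\ge1$, there are $c_0,k_0>0$ such that the following holds for $c\le c_0$ and $k\ge k_0$. Suppose $G$ is $k$-admissible and each $N(v)\setminus N^*(v)$ is a union of at most $1/\eta$ independent sets. If $x\in[0,K/k]^V$ and $\Phi(x)\le1-\eps$, then $x\in P(G)$.
\end{proposition}
\begin{proof}
We choose $\delta$ small with $1/\delta$ an integer, then large integers $R$ and $i_0$, and finally $c_0$ and $k_0$. Let $\xi=K/k$. Suppose $x\notin P(G)$. After scaling $x$ down, there is a feasible $z$ with $\sum_vx_vz_v^2=1$. We call $x_vz_v^2$ the \emph{mass} of $v$.

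\textbf{Step I: separating the scales.} Discard the vertices of zero mass, those with $z_v^2<1/(k\log^3k)$, and those with $z_v^2<\delta t(v)/(Kk^2L_v^3)$. By (A2) and (A3), this loses mass at most $2\delta$. For the remaining vertices put $\Lambda_v=\ln(1/z_v^2)\ge0$. If $t(v)/k^2>z_v^2$ then $L_v\le1+\Lambda_v$, so in all cases
\begin{equation}\label{tz}
\xi^2t(v)\le(K^3/\delta)z_v^2(1+\Lambda_v)^3.
\end{equation}
For some residue modulo $1/\delta$, the vertices for which $\lfloor\sqrt{\Lambda_v}\rfloor$ has that residue and is at least $i_0$ have mass at most $\delta$. Discard these too. The remaining set $U$ has mass at least $1-3\delta$, and the gaps divide it into classes $U_0,U_1,\dots$ in increasing order of $\Lambda_v$. On $U_0$ we have $\sqrt{\Lambda_v}\le i_0+1/\delta$. On each other class, $\sqrt{\Lambda_v}$ is at least $i_0$ and varies by at most $1/\delta$. If $u$ is in an earlier class than $v$, then $\sqrt{\Lambda_v}-\sqrt{\Lambda_u}\ge1$, and hence
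\begin{equation}\label{gap}
z_v\le z_ue^{-\sqrt{\Lambda_v}/2}.
\end{equation}

\textbf{Step II: a random independent set.} For $v\in U_i$ let $h_v=\sum_{u\in N(v)\cap U_i}x_uz_u$. Put $\ell_v=1$ on $U_0$. On a nonempty class $U_i$ with $i\ge1$, put $\ell_v=(1-2\delta)\Lambda$, where $\Lambda=\min_{u\in U_i}\Lambda_u$. Then $\ell_v\ge(1-3\delta)\Lambda_v$ outside $U_0$. We claim that there are random independent sets $I_i\subseteq U_i$ with
$$
x_v\Bigl(2-2\delta-(1+\delta)\frac{h_v}{\ell_vz_v}\Bigr)\le\Pr(v\in I_i)\le2x_v\qquad(v\in U_i).
$$
For $i=0$, use Lemma~\ref{turan} with weights $x_vz_v$. For $i\ge1$, apply Lemma~\ref{process} to $G[U_i]$ with $\ell=\ell_v$ and $\theta=e^{(1-\delta)\Lambda}\le(k\log^3k)^{1-\delta}\le1/\xi$. As $i_0$ is large, we have $\ell e^\ell/\theta\le\delta$ and, by (\ref{tz}), $2t(v)\xi^2\theta\ell^2\le\delta$. In both cases the lower bound follows from $1/r\ge2-r$ for $r>0$. The upper bound is arranged by deleting vertices at random.

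Choose the $I_i$ independently, and remove from their union every vertex with a neighbor in an earlier $I_i$. The result is independent, so feasibility gives $1\ge(2-2\delta)(1-3\delta)-(1+\delta)Q-4Q'$, where
$$
Q=\sum_{\substack{(u,v)\\\text{same class}}}\frac{x_ux_vz_uz_v}{\ell_v},\qquad
Q'=\sum_{\substack{(u,v)\\u\text{ in an earlier class}}}x_ux_vz_v^2.
$$
Here and below, $(u,v)$ ranges over ordered pairs of adjacent vertices of $U$. Thus, with an absolute implied constant,
\begin{equation}\label{Qlower}
Q+4Q'\ge1-O(\delta).
\end{equation}

\textbf{Step III: edges in few triangles.} Call an edge \emph{light} if it lies in fewer than $R$ triangles, and \emph{heavy} otherwise. By (\ref{gap}), each term of $Q$ or $Q'$ is at most $x_ux_vz_uz_v/\ell_v$. The light neighbors of a vertex induce an $R$-colorable graph, so their values $z_u^2$ sum to at most $R$. For $A\subseteq U$, let $S(A)$ be the sum of $x_ux_vz_uz_v$ over light pairs $(u,v)$ inside $A$. The inequality $2z_uz_v\le z_u^2+z_v^2$ and Cauchy--Schwarz give, respectively,
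$$
S(A)\le R\xi\sum_{v\in A}x_v,\qquad
S(U)\le\sum_vx_vz_v\xi\sqrt{R\deg(v)}\le\sqrt{2R\xi^3m}.
$$
By (A1), it follows that $S(U)\le\max(RK^2c,\sqrt{2RK^3c})\log k$.

The terms with $\Lambda_v>\frac14\ln k$ have $\ell_v\ge\frac15\ln k$, so the light ones total at most $\delta/2$. In every other term, both ends lie in $A=\{u\in U:z_u^2\ge k^{-1/2}\}$. Since $\sum_{u\in A}x_u\le\sqrt k$, we have $S(A)\le RK/\sqrt k\le\delta/2$. So light edges contribute at most $\delta$ to $Q+Q'$.

\textbf{Step IV: edges in many triangles.} Let $H_v$ be the sum of $x_uz_u$ over the heavy neighbors of $v$, of which there are at most $2t(v)/R$. Apply Lemma~\ref{turan} to those in $N^*(v)$, and to those in each of the remaining independent sets. This gives $H_v\le\sqrt{T_v(x)}+(1+1/\eta)\xi\sqrt{2t(v)/R}$. Since $T_v(x)\le2\xi^2t(v)$ and $R$ is large,
\begin{equation}\label{Hv}
H_v^2\le T_v(x)+\frac{\delta t(v)}{K^2k^2}\le3\xi^2t(v).
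\end{equation}
By (\ref{gap}), heavy edges contribute at most $\sum_{v\in U\setminus U_0}x_vz_vH_ve^{-\sqrt{\Lambda_v}/2}$ to $Q'$. By (\ref{tz}) and (\ref{Hv}), this is at most $\delta$ when $i_0$ is large.

Let $U^+=\{v\in U:H_v>\delta z_v\}$. Heavy edges with an end outside $U^+$ contribute at most $2\delta$ to $Q$. So by (\ref{Qlower}), the contribution $Q^+$ to $Q$ of the heavy edges inside $U^+$ is at least $1-O(\delta)$.

For $v\in U^+$, (\ref{Hv}) gives $ck^2/t(v)\le(3cK^2/\delta^2)e^{\Lambda_v}$. As $c$ is small, this means that $L_v=1$ if $v\in U_0$ and $L_v\le\Lambda_v$ otherwise. In either case $\ell_v\ge(1-3\delta)L_v$. We now claim that
\begin{equation}\label{holder}
(Q^+)^{2+j}\le\sum_{v\in U^+}\frac{x_vD_v(x)^jH_v^2}{\ell_v^{2+j}}.
\end{equation}
For $j=0$, apply Cauchy--Schwarz to $Q^+\le\sum_{v\in U^+}x_vz_vH_v/\ell_v$. For $j=1$, apply H\"older's inequality, with weights $x_ux_v$ on the pairs counted by $Q^+$, to
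$$
\frac{z_uz_v}{\ell_v}=\Bigl(\frac{z_u^2z_v}{H_u}\Bigr)^{1/3}\Bigl(\frac{z_v^2z_u}{H_v}\Bigr)^{1/3}\Bigl(\frac{H_uH_v}{\ell_v^3}\Bigr)^{1/3}.
$$
The first two resulting sums are at most the total mass $1$. The third is at most the right side of (\ref{holder}), because $\ell_u=\ell_v$ and $2H_uH_v\le H_u^2+H_v^2$.

Finally, (\ref{Hv}), (\ref{holder}) and (A4) give $(Q^+)^{2+j}\le(1-3\delta)^{-3}(\Phi(x)+\delta)\le1-\eps+O(\delta)$. For small $\delta$, this contradicts $Q^+\ge1-O(\delta)$.
\end{proof}

\section{Bounds for on-line list coloring}
We now turn Proposition~\ref{frac} into a strategy for Painter, using a potential function in the manner of Erd\H{o}s and Selfridge \cite{es}. The coefficient is preserved because an independent set meets a triangle at most once.

\begin{proof}[Proof of Theorem~\ref{local}]
Let $\eps<1/40$. Choose $K$ large in terms of $\eps$, and put $\eta=\eps/(2(2K)^5)$. Take $c_0,k_0$ from Proposition~\ref{frac} with parameters $\eps,\eta,2K$. Let $c\le c_0$ be small; then (A1) forces $k$ to be large, and in particular $\sqrt k\ge k_0$. After rescaling $\eps$, it suffices to derive a contradiction from
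\begin{equation}\label{assume}
\sum_v2t(v)\deg(v)^j/L_v^{2+j}\le(1-20\eps)k^{3+j}.
\end{equation}
Both (A1) and (\ref{assume}) pass to induced subgraphs, so we may take $G$ minimal with paint number $k$. Then $G$ has minimum degree at least $k-1$, since a vertex of smaller degree could be colored the first time it is offered in a round where no neighbor is colored. It follows that $G$ is $k$-admissible.

\textbf{Step I: small sets are cheap.} Define
$$
\nu(v)=\nu_1(v)+\frac1{k^2\log^2k}+\frac{t(v)}{k^3L_v^3}+\frac{2t(v)\deg(v)^j}{k^{3+j}L_v^{2+j}},
$$
where $\nu_1(v)$ is $1/(ck^2\log k)$ or $\deg(v)/(2ck^3\log^2k)$, according to which part of (A1) holds. Then $\nu(V)\le4$. We claim that
\begin{equation}\label{cheap}
\chi_f(G[U])\le2k\,\nu(U)^{1/10}\qquad\text{whenever }0<\nu(U)\le1.
\end{equation}
Indeed, let $k'=k\nu(U)^{1/10}\in[\sqrt k,k]$. Replacing $k$ by $k'$, also inside $L_v$, multiplies each term of $\nu(v)$ by at most $(k/k')^{10}$. So $G[U]$ is $k'$-admissible. Proposition~\ref{frac} applies to it with $N^*=N$ and the constant vector $1/(2k')$, which has $\Phi\le1/8$. This proves (\ref{cheap}).

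\textbf{Step II: the potential.} To form $N^*(v)$, start with $N(v)$ and repeatedly delete an independent subset meeting more than $\eta t(v)$ of the edges inside the current set. There are at most $1/\eta$ deletions. At the end, every independent set meets at most $\eta t(v)$ edges of $E(N^*(v))$.

Let $k_1=(1-2\eps)k$, and let $i^*$ be the least integer with $k_1-i^*<k/K$. Consider an uncolored vertex $v$ which has been offered $i$ times. If $i<i^*$, we call $v$ \emph{early} and give it demand $p_v=1/(k_1-i)\le K/k$. Otherwise $v$ is \emph{late}, and we put $\kappa_v=\eps k-(i-i^*)$ and $p_v=20/\kappa_v$. Colored vertices have demand zero. Let $x_v=p_v$ for early vertices, and $x_v=0$ for all others.

Each vertex also has a weight $w_v$, initially $1$. It is divided by $1-p_v$ whenever $v$ is offered and not colored, and it becomes zero when $v$ is colored. An early vertex has $w_v=k_1/(k_1-i)$. Since $1-20/\kappa\le(1-1/\kappa)^{20}$, a late vertex has $w_v\ge(K/2)(\eps k/\kappa_v)^{20}$. Define
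$$
\Pi=\Phi(x)+\eps\sum_v\nu(v)w_v.
$$
Initially $\Pi\le(1-20\eps)(1-2\eps)^{-4}+4\eps\le1-8\eps$. Painter will keep $\Pi\le1-7\eps$ and all $\kappa_v$ positive.

Suppose these conditions hold at present. As $\Phi$ is homogeneous of degree at most $4$, Proposition~\ref{frac} gives $x\in(1-\eps)P(G)$. For $r\ge0$, the late vertices with $2^{-r-1}\eps k<\kappa_v\le2^{-r}\eps k$ have total $\nu$-value at most $2^{1-20r}/(\eps K)$. By (\ref{cheap}), the vector of late demands lies in $\beta P(G)$, where
$$
\beta=\sum_{r\ge0}\frac{40\cdot2^r}{\eps k}\cdot2k\Bigl(\frac2{\eps K}\Bigr)^{1/10}4^{-r}\le\eps
$$
for large $K$. Hence $p\in P(G)$. Also every late demand is at most $\eps$, so $\kappa_v\ge20/\eps$, and $\kappa_v$ will still be positive after the next round.

\textbf{Step III: one round.} Suppose Lister offers $S$. Take a random independent set $I\subseteq S$ with $\Pr(v\in I)=p_v$ for $v\in S$. If Painter colors $I$, then each $w_v$ keeps its value in expectation. Let $\bar x_v=x_v/(1-x_v)$ for $v\in S$ and $\bar x_v=x_v$ otherwise, so that $\bar x_v\le\xi:=2K/k$. Let $x'$ be $\bar x$ with the coordinates in $I$ set to zero. The new value of $x$ is at most $x'$. For every clique $A$,
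\begin{equation}\label{clique}
\bE\prod_{v\in A}x'_v\le\prod_{v\in A}x_v.
\end{equation}
Indeed, both sides vanish unless all of $A$ is early, and in that case $I$ misses $A$ with probability $1-\sum_{v\in A\cap S}x_v\le\prod_{v\in A\cap S}(1-x_v)$.

If $j=0$, then $\Phi$ is a nonnegative combination of triangle monomials. So Painter can choose $I$ without increasing $\Pi$.

If $j=1$, then $\Phi$ is the sum of $x_ux_vT_v(x)/L_v^3$ over ordered adjacent pairs. By (\ref{clique}), $\bE[x'_ux'_v]\le x_ux_v$ and $\bE T_v(x')\le T_v(x)$. The choice of $N^*(v)$ gives $0\le T_v(\bar x)-T_v(x')\le2\xi^2\eta t(v)$. Also $x'_ux'_v=\bar x_u\bar x_v$ unless $I$ contains $u$ or $v$. So the covariance of $x'_ux'_v$ and $T_v(x')$ is at most $2\xi^5\eta t(v)|S\cap\{u,v\}|$ if $u,v$ are both early, and is zero otherwise. Painter chooses $I$ so that the new $\Pi$ is at most its expectation. Each vertex is offered at most $k$ times while early, so the increase in $\Pi$ over any number of rounds is at most
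$$
\sum_v\frac{4k\xi^5\eta\,t(v)\deg(v)}{L_v^3}\le2(2K)^5\eta=\eps.
$$

In both cases Painter maintains the two conditions. So no uncolored vertex has ever been offered $i^*+\eps k<k-1$ times or more. This gives $\chi_P(G)\le k-1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\delta$ be small in terms of $\eps$, and let $c_1$ be the constant of Theorem~\ref{local} for $\delta$. Suppose $k=\chi_P(G)>C\chi_0$. If $C$ is large, then $k\ge2$, and $n\le c_1k^2\log k$ or $m\le c_1k^3\log^2k$. We have $\sum_v2t(v)\le\min(2ny,6t)$ and $\sum_v2t(v)\deg(v)\le4my$. So Theorem~\ref{local} gives
$$
(1-\delta)k\log^\gamma(c_1k^2/y)\le B
$$
for $(B,\gamma)$ equal to each of $((2ny)^{1/3},\frac23)$, $((4my)^{1/4},\frac34)$ and $((6t)^{1/3},\frac23)$.

Let $f=\log(cB^2/y)$, which is at least the logarithm in the corresponding $b_i$. We may assume $k\ge B/f$. If $f>1$, then $\log(c_1k^2/y)\ge f-2\ln f+\ln(c_1/c)\ge(1-\delta)f$, provided that $c/c_1$ is small. The same lower bound $(1-\delta)f$ is trivial if $f=1$. Hence $k\le(1-\delta)^{-2}B/f^\gamma\le(1+\eps)b_i$.
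\end{proof}

\section{Lower bounds}\label{lb-sec}
The lower bounds in \cite{aks,harris} replace each vertex of a triangle-free graph by a clique. For the Ramsey graphs of Hefty, Horn, King and Pfender \cite{hhkp}, this gives Theorem~\ref{lower} with three times as many triangles. To save this factor, we make every neighborhood close to a disjoint union of cliques.

Following \cite{hhkp}, we overlay two random blow-ups and delete the edges that close monochromatic paths of length two. The outline of the first-moment argument is also theirs. The new step is to replace the complete bipartite graphs of the blow-up by gadgets built from the classical Hermitian forms graph (see \cite{bcn}).

Fix an integer $s\ge4$, let $a\to\infty$, and put $\lambda=\ln a$. Implied constants may depend on $s$, and $\tO$ hides factors $\lambda^{O(1)}$. We omit roundings.

\subsection{Hermitian matrices}
Choose a prime $q\in[\lambda^2,2\lambda^2]$. Let $X$ be the additive group of $7\times7$ Hermitian matrices over $\mathbb F_{q^2}$, so $|X|=q^{49}=\tO(1)$. Let $X_1$ and $X_2$ be the sets of matrices of rank one and of rank at most two. Exactly $q^{r^2}$ elements of $X$ have their column space inside a given $r$-dimensional space. So, with $g=(q^{14}-1)/(q^2-1)$,
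$$
|X_1|=(q-1)g,\qquad|X_2|=O(q^{24})=O(g^2).
$$
A \emph{line} is a set $x+\mathbb F_qx'$ with $x'\in X_1$. Each matrix lies on $g$ lines. Two elements of $X_1$ with different column spaces have a difference of rank two. Hence three matrices whose differences all lie in $X_1$ are on a common line.

\begin{lemma}\label{ekr}
Suppose a probability distribution on $X$ has all atoms at most $q^{-10}$, and two independent samples differ by an element of $X_2$ with probability at least $1-\delta$. Then some union of at most $g$ lines has probability $1-O(\delta+1/q)$.
\end{lemma}
\begin{proof}
Given $x\ne x'$, at most $q^4$ matrices $z$ have $z-x,z-x'\in X_1$. Indeed, the column space of $z-x$ must lie in that of $x'-x$, which has dimension at most two. By Cauchy--Schwarz, two samples therefore differ by an element of $X_1$ with probability $O(q^{-3})$.

Take independent samples $x_0,x_1,x_2,x$, and let $U_1,U_2,U$ be the column spaces of $x_1-x_0$, $x_2-x_0$, $x-x_0$. With probability $1-O(\delta+1/q)$, all six differences have rank exactly two. In that case $U_1,U_2,U$ pairwise intersect nontrivially, as otherwise some difference would have rank four. Excluding a further event of probability $O(q^9\cdot q^{-10})$, we also have $U_1\ne U_2$ and $U\not\subseteq U_1+U_2$. Fix $x_0,x_1,x_2$ so that all this holds with probability $1-O(\delta+1/q)$ over $x$, and translate so that $x_0=0$.

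Write $U_1\cap U_2=\langle e\rangle$. The space $U\cap(U_1+U_2)$ has dimension at most one and meets both $U_1$ and $U_2$ nontrivially, so $e\in U$. Write $U=\langle e,f\rangle$ and
$$
x=\alpha ee^*+\beta ef^*+\bar\beta fe^*+\gamma ff^*,\qquad\Delta=\alpha\gamma-\beta\bar\beta\ne0,
$$
and define $f_1,\gamma_1,\Delta_1$ likewise for $x_1$. With respect to the independent vectors $e,f_1,f$, the coefficient matrix of $x-x_1$ has determinant $\gamma\Delta_1-\gamma_1\Delta$. This must vanish.

If $\gamma_1\ne0$, it follows that $x-(\Delta_1/\gamma_1)ee^*$ has rank at most one. So $x$ lies on one of the $g$ lines through $(\Delta_1/\gamma_1)ee^*$. If $\gamma_1=0$, then $\gamma=0$, and $x$ lies on a line $ez^*+ze^*+\mathbb F_qee^*$. This line depends only on the vector $z$ modulo $\langle e\rangle$, so there are at most $q^{12}\le g$ choices for it.
\end{proof}

\subsection{The construction}
Set
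$$
\sigma=s^3,\qquad h=\frac a{2g},\qquad M=\frac{\sigma qa^2}{2\lambda|X|},\qquad\Gamma=\frac{hM}{\sigma+1},\qquad N=\frac{sa^2}{2\lambda}.
$$
Take $M$ red and $M$ blue \emph{blocks}. A block $v$ consists of the \emph{points} $(v,x)$ for $x\in X$. Each pair consisting of a red point and a blue point becomes a \emph{vertex}, independently, with probability $N/(M|X|)^2$. So a vertex lies at one point of each color, and a point holds $s/(\sigma q)$ vertices on average.

For each color, choose $\Gamma$ gadgets independently and uniformly at random. A \emph{gadget} $\gamma$ is a set of $\sigma+1$ blocks of that color, with a shift $\gamma_v\in X$ for each of its blocks $v$. It \emph{joins} the points $(v,x)$ and $(v',x')$ if $v,v'$ are distinct blocks of $\gamma$ and $(x-\gamma_v)-(x'-\gamma_{v'})\in X_1$. We then also say that it joins the vertices at these points. Two points in distinct blocks of one color are joined by a random gadget of that color with probability $p/\Gamma$, where $p=(1+o(1))\lambda/a$.

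Gadgets $\gamma,\gamma'$, possibly equal, \emph{close} a pair of vertices $uw$ \emph{through} the block $v$ if some point of $v$ is joined to $u$ by $\gamma$ and to $w$ by $\gamma'$. We make $uw$ an edge of $G$ if some gadget joins $u$ and $w$, and the pair is not closed by the other gadgets.

Every triangle of $G$ comes from a single gadget. Indeed, two of its edges come from gadgets $\gamma,\gamma'$ of the same color. These close the third edge, which must therefore come from one of them, say $\gamma$. Then $\gamma$ alone closes the edge of $\gamma'$, so $\gamma'=\gamma$.

Let $B(v)$ be the set of vertices lying in the other blocks of the gadgets containing $v$. For such a gadget $\gamma$, a vertex at $(v',x')$ with $v'\in\gamma\setminus\{v\}$ receives the \emph{label} $x'-\gamma_{v'}+\gamma_v$ at $v$. It is joined to $(v,x)$ by $\gamma$ exactly when this label differs from $x$ by an element of $X_1$. So a pair closed through $v$ lies in $B(v)$ and has labels differing by an element of $X_2$. For a line $\ell$, the \emph{cell} $C(v,\ell,\gamma)$ is the set of vertices receiving a label in $\ell$ from $\gamma$.

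\begin{observation}\label{close}
Suppose some gadgets have been exposed, each block lying in at most $2h$ of them. If $u,w$ share no block, then a new random gadget closes $uw$, alone or with an exposed gadget, with probability $O(1/(\lambda\Gamma))$.
\end{observation}
\begin{proof}
To close $uw$ alone, it must contain blocks of both vertices, which has probability $O(M^{-2})$. Otherwise, up to symmetry, there are $O(h)$ choices for an exposed gadget containing a block of $w$ and for the block $v$. The new gadget contains $v$ and, as a second block, that of $u$ with probability $O(M^{-2})$. The label of $u$ is then uniform in $X$. So $\Gamma$ times the total probability is $O(h/M+h^2|X_2|/(M|X|))=O(\lambda/q)=O(1/\lambda)$.
\end{proof}

We also view each vertex as an edge between its two blocks in a bipartite multigraph. The words \emph{forest} and \emph{component} refer to this multigraph.

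\begin{lemma}\label{typical}
With probability $1-o(1)$, the following hold.
\begin{enumerate}
\item[(B1)] There are $(1+o(1))N$ vertices, each point holds at most $\lambda$ of them, and each block lies in $(1+o(1))h$ gadgets.
\item[(B2)] For distinct blocks $v,v'$, we have $|B(v)\cap B(v')|=\tO(1)$. Only $\tO(1)$ gadgets containing $v$ share a second block with another such gadget, and only $\tO(1)$ pairs in $B(v)$ share a block of the other color.
\item[(B3)] For each block $v$ and line $\ell$, the cells $C(v,\ell,\gamma)$ contain at most $(1+o(1))sh$ vertices in total, and at most $(1+o(1))s^2h/2$ pairs lie in a common one of these cells. An independent set of $G$ has at most $(1+1/s)h$ vertices in these cells.
\item[(B4)] Every set of at most $2a$ vertices becomes a forest after deleting $o(a)$ of them.
\end{enumerate}
\end{lemma}
\begin{proof}
The counts in (B1) are binomial, so the Chernoff bound applies. It follows that each block holds $\tO(1)$ vertices and that $|B(v)|=\tO(a)$. Likewise, any two blocks lie in at most $\lambda$ common gadgets.

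Apart from these common gadgets, each coincidence in (B2) arises in a sequence of $\tO(a)$ random choices of blocks. These are the blocks of the gadgets containing $v$, or the blocks of the other color for the vertices of $B(v)$. A coincidence requires a choice to land in a set of $\tO(a)$ blocks determined earlier, which has probability $\tO(a/M)=\tO(1/a)$. By (\ref{tail}), this happens only $\tO(1)$ times, except with probability $a^{-\omega(1)}$.

For (B3), expose the gadgets containing $v$, and set aside the $\tO(1)$ exceptional ones from (B2). The remaining cells use disjoint sets of $\sigma q$ points, so their contents are independent. On average a cell has $s$ vertices and at most $s^2/2$ pairs. Its gadget joins all these pairs except those with equal blocks or equal labels, whose expected number is at most $(s^2/2)(1/\sigma+1/q)=1/(2s)+o(1)$. Truncate these counts at the bound $\tO(1)$ given by (B1). By Hoeffding's inequality, each total exceeds its mean by at most $o(h)$, except with probability $a^{-\omega(1)}$.

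Now expose the gadgets avoiding $v$; the conditioning changes probabilities by at most a factor $1+o(1)$. If a joined pair in a nonexceptional cell is not an edge, then one of the new gadgets takes part in closing it. Each new gadget closes only $\tO(1)$ of these pairs, since it must contain a block of one end. By (B2), Observation~\ref{close} and (\ref{tail}), only $o(h)$ pairs are lost, except with probability $a^{-\omega(1)}$. The number of vertices that an independent set has in a cell is at most one plus the number of non-edges in that cell. Summing over the cells gives $(1+1/(2s)+o(1))h$. A union bound over $v,\ell$ proves (B3).

For (B4), the expected number of subgraphs of the multigraph with $r\le2a$ edges on $b\le r$ blocks is at most
$$
\binom{2M}b\binom{b^2|X|^2}r\Bigl(\frac N{M^2|X|^2}\Bigr)^r\le a^{b-r}e^{O(a\ln\lambda)}.
$$
So with high probability all of them have $r-b\le a/\sqrt\lambda$. Since $N/M=\tO(1)$, Markov's inequality shows that with high probability there are $a^{o(1)}$ cycles of length at most $\sqrt\lambda$. A set of at most $2a$ vertices then has at most $a^{o(1)}+2a/\sqrt\lambda$ components containing a cycle. Applying the bound on $r-b$ to the union of these components proves (B4).
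\end{proof}

\subsection{The independence number}
Call a block $v$ \emph{rich} for a vertex set $I$ if $|B(v)\cap I|\ge ae^{-\sqrt\lambda}$. By (B2) and inclusion--exclusion, a set of size at most $2a$ has at most $3e^{\sqrt\lambda}$ rich blocks. The next two lemmas control the pairs closed through non-rich and rich blocks, respectively. Let $z=a\lambda/\sqrt{\ln\lambda}$.

\begin{lemma}\label{poor}
With probability $1-o(1)$, the following holds for every vertex set $I$ with $|I|\le2a$. Fewer than $6z$ gadgets join a pair in $I$ which other gadgets close through a block that is not rich for $I$.
\end{lemma}
\begin{proof}
Fix a vertex set consistent with (B1), fix $I$, and expose the gadgets in a uniformly random order. We maintain a set $\mathcal C$ of pairs in $I$, starting with the $\tO(a)$ pairs that share a block. When a gadget is exposed, we add the pairs that it closes, alone or with an earlier gadget, through a block that was not yet rich.

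Each step adds $\tO(ae^{-\sqrt\lambda})$ pairs. Under (B1), Observation~\ref{close} bounds the sum of the conditional expectations by $O(a^2/\lambda)$. By (\ref{tail}), the probability that (B1) holds and $|\mathcal C|$ reaches $a^2/\sqrt\lambda$ is $e^{-\omega(a\lambda)}$.

Call a gadget \emph{blocked} if it joins a pair that is already in $\mathcal C$ when it is exposed. If $|\mathcal C|$ stays below $a^2/\sqrt\lambda$, the conditional probabilities of being blocked sum to $O(a\sqrt\lambda)$. By (\ref{tail}) again, the probability that (B1) holds and at least $z$ gadgets are blocked is $e^{-\omega(a\lambda)}$.

A gadget as in the statement is blocked whenever it comes after its one or two closing gadgets. This has probability at least $1/3$ over the order. So if there are at least $6z$ such gadgets, then at least $z$ are blocked with probability at least $1/6$. A union bound over the $e^{O(a\lambda)}$ sets $I$ completes the proof.
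\end{proof}

\begin{lemma}\label{rich}
There is a constant $\delta\in(0,s^{-2})$ such that (B1)--(B3) imply the following for large $a$. If $I$ is independent in $G$ with $(1+2/s)a/2\le|I|\le2a$, and $W$ is a set of at most $3e^{\sqrt\lambda}$ blocks, then at least $\delta a^2$ pairs in $I$ are not closed through any block of $W$.
\end{lemma}
\begin{proof}
Suppose not, and put $\beta_v=|B(v)\cap I|/|I|$ for $v\in W$. Then $\sum\beta_v^2\ge1-O(\delta)$, while $\sum\beta_v\le1+o(1)$ by (B2). So some $v\in W$ has $\beta_v\ge1-O(\delta)$. Remove from $B(v)\cap I$ the $a^{o(1)}$ vertices that lie in $B(v')$ for another $v'\in W$ or have several labels at $v$. In the remaining set, all but an $O(\delta)$ fraction of the pairs are closed through $v$, and so have labels differing by an element of $X_2$.

Each label belongs to at most $2h\sigma\lambda=o(q^{-10}a)$ vertices. By Lemma~\ref{ekr}, at least $(1-O(\delta))|I|$ vertices of $I$ have labels on some $g$ lines. By (B3), there are at most $g(1+1/s)h=(1+1/s)a/2$ such vertices. This is a contradiction for small $\delta$.
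\end{proof}

\begin{proposition}\label{alpha}
With probability $1-o(1)$, every independent set of $G$ has size at most $(1+3/s)a$.
\end{proposition}
\begin{proof}
Write $B(W)=\bigcup_{v\in W}B(v)$. A \emph{configuration} consists of a set $W$ of at most $3e^{\sqrt\lambda}$ blocks and a vertex set $I=J\sqcup I_R\sqcup I_B$ of size at most $2a$, such that:
\begin{enumerate}
\item[(C1)] no vertex of $I$ lies in a block of $W$, and each component of $I$ contains a vertex of $J\cup B(W)$;
\item[(C2)] the vertices of $J\cup I_R$ have distinct red blocks, and those of $J\cup I_B$ have distinct blue blocks;
\item[(C3)] $|O_R|+|O_B|\ge|J|a+\delta a^2$, where $O_R$ and $O_B$ consist of the pairs in $J\cup I_R$ and in $J\cup I_B$, respectively, that are not closed through $W$.
\end{enumerate}
Let $Z$ be the number of red gadgets joining a pair of $O_R$ plus the number of blue gadgets joining a pair of $O_B$. We first show that with high probability every configuration has $Z\ge6z$.

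Fix $W$, for which there are $e^{o(a)}$ choices. Expose the vertices and the gadgets meeting $W$, and assume that they are consistent with (B1). This determines $B(W)$, the configurations using $W$, and their sets $O_R,O_B$. Let us count the configurations with $|J|=r$. There are at most $\binom{2N}r\le e^{r\lambda+o(a\lambda)}$ choices for $J$. Since $|B(W)|\le a^{1+o(1)}$, there are $e^{o(a\lambda)}$ choices for $I\cap B(W)$. By (C1), the rest of $I$ is found by a search from these vertices. Each vertex shares a block with $\tO(1)$ others, so this search and the partition of $I$ have $e^{O(a\ln\lambda)}$ outcomes. In total there are at most $e^{r\lambda+o(a\lambda)}$ configurations.

There remain $(1-o(1))\Gamma$ independent gadgets of each color, uniform among those avoiding $W$. Such a red gadget joins a given pair of $O_R$, and contains no further block holding a vertex of $I$, with probability $(1+o(1))p/\Gamma$. By (C2), these events are disjoint for different pairs. The same holds for blue. By (C3), $Z$ is therefore a sum of independent indicators whose mean $\mu$ satisfies $r\lambda+(\delta-o(1))a\lambda\le\mu=O(a\lambda)$. As $z=o(a\lambda)$, the Chernoff bound gives
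$$
\Pr(Z\le6z)\le e^{-\mu}\Bigl(\frac{e\mu}{6z}\Bigr)^{6z}\le e^{-r\lambda-(\delta-o(1))a\lambda}.
$$
The claim follows by a union bound.

Now assume this claim and the conclusions of Lemmas~\ref{typical} and~\ref{poor}. Suppose $I_0$ is an independent set of size $\lceil(1+3/s)a\rceil$, and let $W$ be its set of rich blocks. By (B1) and (B4), deleting $o(a)$ vertices leaves a forest $I$ with no vertex in a block of $W$. In each component choose a vertex as root, taking one from $B(W)$ if possible. Let $J$ be the set of roots outside $B(W)$, and put the other roots in $I_R$. Put each non-root vertex in $I_R$ or $I_B$ according to the color of its block farther from the root. Then (C1) and (C2) hold.

No pair meeting $J$ is closed through $W$, so these pairs contribute $|J|(|I|-1)\ge|J|(1+2/s)a$ to $|O_R|+|O_B|$. If $|J|\ge a/(2s)$, this already gives (C3). Otherwise $I_R$ or $I_B$ has size at least $(1+2/s)a/2$, and Lemma~\ref{rich} supplies the other $\delta a^2$ pairs.

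So at least $6z$ gadgets join a pair in $I_0$ that is not closed through $W$. As $I_0$ is independent, other gadgets must close each such pair through a block that is not rich. This contradicts Lemma~\ref{poor}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Take $G$ satisfying Lemma~\ref{typical} and Proposition~\ref{alpha}. Every neighbor of a vertex $u$ lies in a cell $C(v,\ell,\gamma)$, where $(v,x)$ is one of the two points of $u$ and $\ell$ is one of the $g$ lines through $x$. Each triangle containing $u$ comes from one gadget, so its other two vertices lie in a common such cell. As $2gh=a$, (B3) gives
$$
\deg(u)\le(1+o(1))sa,\qquad2t(u)\le(1+o(1))s^2a.
$$
Replace each vertex by a clique of size $i=\lceil n/|V(G)|\rceil$ and each edge by a complete bipartite graph, and delete vertices until $n$ remain. The independence number is still at most $(1+3/s)a$. A copy of $u$ has degree at most $i(\deg(u)+1)\le(1+o(1))isa$, and its triangle count is at most
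$$
\frac{i^2}2\bigl(2t(u)+3\deg(u)+1\bigr)\le(1+3/s+o(1))\frac{(isa)^2}{2a}.
$$
Choose $s$ large in terms of $\eps$, and then $C$ large enough that $isa\le(2+\eps/2)n\lambda/a$. This gives the stated bounds.
\end{proof}

\section{Conjectured tight bounds}\label{conj-sec}
The gap between Theorems~\ref{local} and~\ref{lower} is a factor $2$ in $L_v$. We expect the construction to be optimal.

\begin{conjecture}\label{conj}
Theorem~\ref{local} remains true with $L_v=\log\bigl(ck^4/\max(1,t(v))^2\bigr)$.
\end{conjecture}

We have not been able to prove this. It would improve the leading constant in Shearer's bound $R(3,a)\le(1+o(1))a^2/\log a$ \cite{shearer}:

\begin{proposition}
Conjecture~\ref{conj} implies that $R(3,a)\le(3^{1/3}/2+o(1))a^2/\log a$.
\end{proposition}
\begin{proof}
Suppose a triangle-free graph has $N\ge a^2/(2\log a)$ vertices and independence number at most $a$. Its degrees are then at most $a$. Replace each vertex by a clique of size $i$, where $i$ is large. The resulting graph has $k\ge iN/a$, $\deg(v)\le i(a+1)$ and $2t(v)\le i^2(3a+1)$, and it satisfies $n\le ck^2\log k$. The conjectured values $L_v$ are at least $(2-o(1))\log a$. So the second inequality gives $(3+o(1))Na^2/(2\log a)^3\ge(1-\eps)(N/a)^4$. Rearranging and letting $\eps\to0$ gives the result.
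\end{proof}

\end{document}
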